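\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\allowdisplaybreaks[3]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rc}{\mathcal R}
\newcommand{\ap}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\K}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title[The critical index for Dunkl--Hermite expansions]
{The critical index for the Ces\`aro means associated with Dunkl--Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convergence in $L^p(\R^d,h_\K^2\,dx)$ of the Ces\`aro means of Dunkl--Hermite expansions, for an arbitrary finite reflection group and an arbitrary nonnegative multiplicity function. We find the critical index of summability for every $p$ when $d=2$, and for $p$ outside an explicit interval around $2$ when $d\ge3$. The index depends on two numbers: the homogeneous dimension, and the largest local dimension of the weight away from the origin. The proof rests on an expansion of the Dunkl kernel in plane waves which is uniform up to the walls, and on an averaging argument which removes the caustics of the harmonic oscillator.
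\end{abstract}

\maketitle

\section{Introduction and main results}

Dunkl operators \cite{Du} are commuting deformations of the partial derivatives, built from a finite reflection group $G$ on $\R^d$ and a multiplicity function $\K\ge0$ on its root system $\Rc$. They lead to a Fourier analysis for the measure $h_\K^2\,dx$, where $h_\K^2(x)=\prod_{\ap\in\Rc_+}|\La\ap,x\Ra|^{2\K(\ap)}$. The role of the Hermite operator is played by the Dunkl harmonic oscillator
$$H_\K=-\Delta_\K+|x|^2,$$
which is a form of the Calogero--Moser Hamiltonian with harmonic confinement. R\"osler \cite{Ro1} showed that $L^2(\R^d,h_\K^2\,dx)$ has an orthonormal basis of eigenfunctions of $H_\K$, the \emph{Dunkl--Hermite functions}. Let $P_{j,\K}$, $j\ge0$, be the projection onto the $j$th eigenspace. The Ces\`aro means of order $\dl\ge0$ are
$$\si_{N,\K}^\dl f=\frac1{A_N^\dl}\sum_{j=0}^NA_{N-j}^\dl P_{j,\K}f,\qquad A_j^\dl=\binom{j+\dl}{j}.$$
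The \emph{critical index} for $L^p_\K:=L^p(\R^d,h_\K^2\,dx)$ is the infimum of the $\dl\ge0$ for which these operators are bounded on $L^p_\K$ uniformly in $N$. Throughout the paper
$$s=\Big|\frac1p-\frac12\Big|.$$

For $\K\equiv0$ and $d=1$ the problem was solved by Askey and Wainger \cite{AW} and Thangavelu \cite{Th}. For $\K\equiv0$ and $d\ge2$, Karadzhov \cite{Ka} proved that the index is $ds-\frac12$ when $s\ge1/d$. Lee and Ryu \cite{LR} found a further necessary condition, $\dl\ge\frac{d+1}3s-\frac16$, and proved sharp estimates for operators localized away from the turning points and the caustics. For $\K\not\equiv0$, the case $d=1$ was studied by Ciaurri and Varona \cite{CV}; see also \cite{SST} for the related Laguerre expansions. In higher dimensions, Boggarapu, Roncal and Thangavelu \cite{BRT} proved convergence in the mixed norm spaces $L^{p,2}$ for $\dl>\frac{d-1}2+\gm$, with $\gm$ as below. They raised the question of convergence in $L^p_\K$ itself, where separation of variables is of no help. This is the question we address.

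Two dimensions enter the answer. Put
$$\gm=\sum_{\ap\in\Rc_+}\K(\ap),\qquad \gm_1=\max_{x\ne0}\sum_{\ap\in\Rc_+,\ \La\ap,x\Ra=0}\K(\ap),\qquad D=d+2\gm,\qquad D_1=d+2\gm_1 .$$
Thus $D$ is the dimension of the measure $h_\K^2\,dx$ at the origin, and $D_1$ is its largest dimension at any other point. Define
$$\dl_\K(p)=\max\Big\{0,\ Ds-\frac12,\ \frac{D_1+1}3\,s-\frac16\Big\},\qquad b_d=\frac12\Big\lfloor\frac{d-1}2\Big\rfloor .$$
Note that $b_2=0$, and that $b_d$ does not depend on $G$ or $\K$.

\begin{thm}\label{main}
Let $d\ge2$, let $G$ and $\K\ge0$ be arbitrary, and let $1\le p\le\infty$.
\begin{enumerate}
\item[(i)] If $\dl>\max\{\dl_\K(p),b_ds\}$, then $\|\si_{N,\K}^\dl f\|_{L^p_\K}\le C\|f\|_{L^p_\K}$ with $C$ independent of $N$. If also $p<\infty$, then $\si_{N,\K}^\dl f\to f$ in $L^p_\K$ for every $f\in L^p_\K$.
\item[(ii)] If $0\le\dl<\dl_\K(p)$, the operators $\si_{N,\K}^\dl$ are not uniformly bounded on $L^p_\K$.
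\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The critical index for $L^p_\K$ equals $\dl_\K(p)$ for all $1\le p\le\infty$ when $d=2$, and for all $p$ with $s\ge\frac1{2(D-b_d)}$ when $d\ge3$.
\end{cor}

The corollary follows because $b_ds\le Ds-\frac12$ in the stated range. By Gergen's equivalence theorem (see \cite[Theorem 3.1]{BRT}), both statements also hold for the Bochner--Riesz means $(1-H_\K/R)_+^\dl$.

The term $Ds-\frac12$ comes from focusing at the origin. The third term comes from focusing where the most singular ray meets the sphere of turning points. It matters for some $p$ exactly when $\gm-\gm_1<\frac12$. For example, for a dihedral group with $m$ mirrors and constant multiplicity we have $D=2+2m\K$ and $D_1=2+2\K$. The turning points then affect the index if and only if $2(m-1)\K<1$.

Two things are left open. We do not treat the endpoint $\dl=\dl_\K(p)$. For $d\ge3$ and $s<1/(2(D-b_d))$ we only show that the index lies between $\dl_\K(p)$ and $b_ds$. When $\K\equiv0$, closing this gap would imply the Euclidean Bochner--Riesz conjecture (see \cite{LR}).

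As in \cite{LR}, we write the means as integrals of the Schr\"odinger group and decompose dyadically in time. After a dilation this leads to the operators
\begin{equation}\label{defS}
S=\int\eta(t)e^{it(R-L)}\,dt,\qquad L=L_\om=\tfrac12(-\Delta_\K+\om^2|x|^2),
\end{equation}
where $0<\om\le1$, $R\ge1$, and $\eta$ is smooth and supported in $[\frac12,2]$. Part (i) of Theorem \ref{main} is a consequence of the following estimate.

\begin{thm}\label{thmS}
Let $d\ge2$, $1\le p\le\infty$ and $\ve>0$. There are $C$ and $k$, independent of $\om$, $R$ and $\eta$, such that
$$\|S\|_{L^p_\K\to L^p_\K}\le C\|\eta\|_{C^k}\,R^{\max\{\dl_\K(p),\,b_ds\}+\ve}.$$
\end{thm}

The proof has three steps. First we estimate $S$ for $\K\equiv0$ on shells around the sphere of turning points, as Koch and Tataru \cite{KT} did for eigenfunctions. The kernel has caustics. We remove them by letting each coordinate evolve for a different time and averaging over these times. The cost of the averaging is controlled by the restriction theorem for the parabola, and what remains is an operator of Carleson--Sj\"olin type.

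Second, we show that on dyadic boxes adapted to the walls, the normalized Dunkl kernel is a sum of $|G|$ plane waves with almost smooth amplitudes. This reduces $S$ to its analogue for $\K\equiv0$, at the price of a quotient of weights.

Third, this quotient is large only when a wave passes from far away from a wall to very near it. Such a wave spends little time near the wall, and the resulting gain in $L^2$ pays exactly for the weight.

Section \ref{sec:Dunkl} contains the background and some localization estimates. Sections \ref{sec:Hermite} and \ref{sec:transfer} treat the standard Hermite operator and the Dunkl--Hermite operator. The main theorems are proved in Section \ref{sec:proofs}. Two propositions on the Dunkl kernel are proved in Section \ref{sec:props}, and two auxiliary lemmas in Section \ref{sec:tech}.

\subsubsection*{Notation.} We write $w=h_\K^2$, $dw=w\,dx$ and $\ap(x)=\La\ap,x\Ra$. Norms refer to $dw$ unless stated otherwise, and kernels are taken with respect to $dw$. A superscript $0$ marks objects for $\K\equiv0$. We fix $0<\ve<1/10$ and may assume that $R\ge R_0(\ve)$. The notation $A\lessapprox B$ means $A\le C_\ve R^{C\ve}B$, with $C$ independent of $\ve$. A quantity, or an operator norm, is \emph{negligible} if it is $O(R^{-M})$ for every $M$. Constants never depend on $\om$ or $R$. Each estimate involves only finitely many derivatives of $\eta$, and is therefore linear in some $\|\eta\|_{C^k}$. We omit this factor.

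\section{The general Dunkl setting}\label{sec:Dunkl}

\subsection{The Dunkl kernel and the heat kernel}
We take $\Rc$ reduced, with $|\ap|^2=2$, and write $\si_\ap$ for the reflection in $\ap^\perp$. Adding roots of multiplicity zero changes neither $H_\K$, nor $\gm$, nor $\gm_1$. So we may assume that $\Rc$ spans $\R^d$. The Dunkl operators are
$$T_\xi f(x)=\partial_\xi f(x)+\sum_{\ap\in\Rc_+}\K(\ap)\ap(\xi)\frac{f(x)-f(\si_\ap x)}{\ap(x)},$$
and $\Delta_\K=\sum_jT_{e_j}^2$. They are skew-symmetric in $L^2_\K$.

The Dunkl kernel $E(x,y)$ is the entire function with $T_\xi E(\cdot,y)=\La\xi,y\Ra E(\cdot,y)$ and $E(0,y)=1$. It is symmetric, and $E(gx,gy)=E(x,y)$, $E(\zeta x,y)=E(x,\zeta y)$ for $g\in G$, $\zeta\in\mathbb C$. By \cite{Ro2}, $|E(\zeta x,y)|\le E((\Re\zeta)x,y)$ for real $x,y$. The Dunkl transform has kernel $c_\K^{-1}E(-ix,y)$, where $c_\K=\int e^{-|x|^2/2}dw$. It is unitary on $L^2_\K$ and turns $T_\xi$ into multiplication by $i\La\xi,\cdot\Ra$; see \cite{dJ}.

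We shall often use that
\begin{equation}\label{vol}
w(B(x,r))\sim r^d\prod_{\ap\in\Rc_+}(|\ap(x)|+r)^{2\K(\ap)} .
\end{equation}
If $c>0$ is small, the roots with $|\ap(x)|<c|x|$ cannot span $\R^d$, so they vanish at a common nonzero point. Hence
\begin{equation}\label{parab}
\sum_{\ap\in\Rc_+,\ |\ap(x)|<c|x|}\K(\ap)\le\gm_1 .
\end{equation}

Let $d_G(x,y)=\min_{g\in G}|x-gy|$. The kernel $p_r$ of $e^{r\Delta_\K/2}$ has integral $1$ in each variable, and by \cite{Ro1} and \cite[Theorem 4.1]{ADH},
\begin{equation}\label{heat}
p_r(x,y)=c_\K^{-1}r^{-\frac D2}e^{-\frac{|x|^2+|y|^2}{2r}}E(x/r,y)\lesssim\frac{e^{-c\,d_G(x,y)^2/r}}{w(B(x,\sqrt r))}.
\end{equation}

\subsection{Mehler's formula}
The eigenvalues of $L$ are $\om(j+D/2)$, $j\ge0$. Put $U(t)=e^{-itL}$, and
$$V(x)=\tfrac12\om^2|x|^2,\qquad F=\om R^{1/2}.$$
Mehler's formula \cite{Ro1} states that
\begin{equation}\label{Mehler}
e^{-zL}(x,y)=c_\K^{-1}\Big(\frac\om{\sinh\om z}\Big)^{\frac D2}e^{-\frac\om2\coth(\om z)(|x|^2+|y|^2)}E\Big(\frac{\om x}{\sinh\om z},y\Big)
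\end{equation}
for $\Re z>0$, and for $z=it$ with $0<|\om t|<\pi$.

\begin{lem}\label{complex}
Let $z=\tau+it$ with $0<\tau\le1$, and put
$$\theta=\frac{\cos\om t}{\cosh\om\tau},\qquad r=\frac{|\sinh\om z|^2}{\om\sinh\om\tau\cosh\om\tau}.$$
Then
$$|e^{-zL}(x,y)|\le(|z|/\tau)^{D/2}\,e^{-V(x)\tanh(\om\tau)/\om}\,p_r(\theta x,y),$$
and the two sides are comparable when $t=0$. Moreover $\tau\lesssim r\le|z|^2/\tau$. If $V(x)\le3R$, then
\begin{equation}\label{drift}
|x-\theta x|\lesssim F|z|^2,\qquad \tau R-V(x)\tanh(\om\tau)/\om\le\tau(R-V(x))+F^2\tau^3 .
\end{equation}
\end{lem}

\begin{proof}
From $|\sinh\om z|^2=\sinh^2\om\tau+\sin^2\om t$ we get the bounds for $r$, the inequality $\om r/|\sinh\om z|\le|z|/\tau$, and
$$\om\Re\coth\om z=\frac1r,\qquad \Re\frac\om{\sinh\om z}=\frac\theta r,\qquad\frac{1-\theta^2}r=\om\tanh\om\tau .$$
So the modulus of \eqref{Mehler} is at most $|\om r/\sinh\om z|^{D/2}e^{-(1-\theta^2)|x|^2/2r}p_r(\theta x,y)$, with equality for $t=0$. Finally, \eqref{drift} follows from $1-\theta\le\om^2|z|^2$ and $\tanh u\ge u-u^3/3$.
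\end{proof}

For $\psi\in C_c^\infty(\R)$ put $\psi_\tau(u)=e^{\tau u}\psi(u)$. Fourier inversion writes $\psi(L-R)$ as an integral of the operators $e^{(\tau+it)(R-L)}$, and the lemma gives
\begin{equation}\label{kernel}
|\psi(L-R)(x,y)|\lesssim e^{\tau R-V(x)\tanh(\om\tau)/\om}\int|\widehat{\psi_\tau}(-t)|\Big(1+\frac{|t|}\tau\Big)^{D/2}p_r(\theta x,y)\,dt .
\end{equation}

\subsection{Localization}
Let $K_0$ be the number of the form $2^{-j}R$ with $1\le K_0/(R^\ve\max\{1,F^{2/3}\})<2$. For $K=2^{-j}R$ with $K_0\le K\le R$, let $\chi_K$ be the indicator of the shell
$$\Sigma_K=\{K/2<R-V\le K\}\quad(K>K_0),\qquad\Sigma_{K_0}=\{|R-V|\le K_0\}.$$
These $O(\log R)$ shells cover $\Sigma=\{V\le R+K_0\}$. We attach to $K$ the numbers
$$\nu=\min\{1,K^{1/2}/F\},\qquad\rho=K\nu .$$
A classical particle of energy $R$ has kinetic energy at most $K$ in $\Sigma_K$, and spends there a proportion $O(\nu)$ of a unit time interval. One checks directly that
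\begin{equation}\label{nurho}
R^\ve\le\rho\le R\nu^3,\qquad R^{-1/3}\le\nu\le1,\qquad \rho\lessapprox1\ \text{ if }K=K_0 .
\end{equation}
Fix $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ near $0$. Put
$$\varphi_M=\varphi\Big(\frac{L-R}M\Big),\qquad S'=S\varphi_{R^{\ve/2}},\qquad \Pi_K=\chi_{\{|R-V|\le2K\}}\,\varphi_K .$$
Note that $S=\widehat\eta(L-R)$, and that all functions of $L$ have symmetric kernels.

\begin{lem}\label{loc}
Let $2\le p\le\infty$. The following statements hold on $L^p_\K$.
\begin{enumerate}
\item[(a)] For $R^{\ve/2}\le M\le R$, the operators $S$ and $\varphi_M$ have norm $O(R^C)$, and $S-S\varphi_M$ is negligible.
\item[(b)] $\Pi_K$ has norm $O(1)$.
\item[(c)] $\chi_{\Sigma^c}S'$ is negligible, and so is $S'\chi_{\Sigma^c}$ if $p<\infty$.
\item[(d)] The kernel $|S'(x,y)|$, restricted to $x,y\in\Sigma$ with $d_G(x,y)>R$, defines a negligible operator.
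\item[(e)] If $p<\infty$, there is $M_0$ such that $\chi_ZS'$ and $S'\chi_Z$ have norm $O(R^{-1})$, where $Z=\{x:\min_\ap|\ap(x)|\le R^{-M_0}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\psi$ is supported in $|u|\le2^jR$, we use \eqref{kernel} with $\tau=(2^jR)^{-1}$ and Schur's test. On every $L^p_\K$, $1\le p\le\infty$, this gives
$$\|\psi(L-R)\|\lesssim\int|\widehat{\psi_\tau}(t)|(1+2^jR|t|)^{D/2}dt.$$
Apply this to $\varphi(u/M)$, to $\widehat\eta(u)\varphi(u/M)$, and to the dyadic pieces of $\widehat\eta(u)(1-\varphi(u/M))$. The piece on $|u|\sim2^jM$ has all its Schwartz seminorms smaller than any power of $(2^jM)^{-1}$.

(b) For $p=\infty$ use \eqref{kernel} and \eqref{drift} with $\tau=1/K$, noting that $F^2\le K^3$. Then interpolate with $p=2$.

For the rest, note that $S'=\psi(L-R)$ where $\psi_\tau$ is bounded in the Schwartz class for $0<\tau\le R^{-\ve/2}$.

(c) Take $\tau=R^{\ve/2}/K_0$. The first factor in \eqref{kernel} decreases with $V(x)$, so by \eqref{drift} it is at most $\exp(1-R^{\ve/2})$ outside $\Sigma$. Hence $\chi_{\Sigma^c}S'$ is negligible on $L^\infty$, and $S'\chi_{\Sigma^c}$ on $L^1_\K$. Interpolate with the bound $O(R^C)$ from the proof of (a).

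(d) Take $\tau=1/R$. The range $|t|>R^\ve$ in \eqref{kernel} is negligible. For $|t|\le R^\ve$ we have $r\lesssim R^{1+2\ve}$ and $|x-\theta x|\lesssim R^{1/2+2\ve}$. Now use \eqref{heat} and Schur's test.

(e) For a ball $B$ of radius $r_B$, \eqref{vol} gives $w(Z\cap B)\lesssim R^{-M_0}r_B^{-1}w(B)$. So Lemma \ref{complex}, \eqref{heat} and Schur's test yield $\|\chi_Ze^{-L/R}\|_{2\to2}^2\lesssim R^{1/2-M_0}$. Since $e^{L/R}S'$ is bounded on $L^2_\K$, the same estimate holds for $\chi_ZS'$ and $S'\chi_Z$. Interpolate with the bound $O(R^C)$ on $L^\infty$.
\end{proof}

\section{Estimates for the standard Hermite operator}\label{sec:Hermite}

In this section $\K\equiv0$, and norms refer to Lebesgue measure. Let
$$s_0=\frac1{2(d-b_d)},\qquad\frac1{p_0}=\frac12-s_0 .$$
Explicitly, $p_0=2\frac{3d+1}{3d-3}$ for odd $d$ and $p_0=2\frac{3d+2}{3d-2}$ for even $d$. In particular $2<p_0\le4$.

\begin{prop}\label{Herm}
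Let $a,b>0$, let $\ap$ be a root, and let $Q$ be a cube of side $O(R)$. Then
\begin{align}
\|\chi_KS^0\|_{2\to2}&\lesssim\nu^{1/2},\label{H1}\\
\|\chi_{\{|\ap|\le a\}}S^0\chi_{\{|\ap|\ge b\}}\|_{2\to2}&\lesssim(a/b)^{1/2},\label{H2}\\
\|\chi_KS^0\chi_Q\|_{p_0\to p_0}&\lessapprox\nu^{\frac12-(d+1)s_0}\rho^{b_ds_0}.\label{H3}
\end{align}
\end{prop}

We use two known results. The first is due to H\"ormander \cite{Ho} for $d=2$, following Carleson and Sj\"olin \cite{CS}, and to Guth, Hickman and Iliopoulou \cite{GHI} in general.

\begin{thm}\label{GHI}
Let $a\in C_c^\infty(\R^d\times\R^{d-1})$, and let $\psi$ be real and smooth near its support. Suppose that there, for each $X$, the map $Y'\mapsto\nabla_X\psi(X,Y')$ is an immersion with definite second fundamental form. Then for $\la\ge1$
$$\Big\|\int e^{i\la\psi(\cdot,Y')}a(\cdot,Y')f(Y')\,dY'\Big\|_{p_0}\le C_\ve\la^{-d/p_0+\ve}\|f\|_{p_0}.$$
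The constant is uniform when $a$ and $\psi$ vary in bounded sets of smooth functions and the hypotheses hold uniformly.
\end{thm}

The second is the case $p=2$ of \cite[Theorem 3]{KT}, after a dilation and a summation over dyadic shells.

\begin{thm}[Koch--Tataru]\label{KT}
If $L^0u=\la u$ and $\mu\gtrsim(\la/\om)^{-2/3}$, then $\int_{|V-\la|\le\mu\la}|u|^2\,dx\lesssim\mu^{1/2}\|u\|_2^2$.
\end{thm}

\subsection{Averages over independent times}
Write $L^0=\sum_jL_j$, where $L_j$ is the oscillator in the variable $x_j$. For $\mathbf t\in\R^d$ put $U^0(\mathbf t)=\prod_je^{-it_jL_j}$. These operators commute with $L^0$, and $U^0(t)=U^0(t\one)$ with $\one=(1,\dots,1)$.

\begin{lem}\label{aver}
For all $f$ in \eqref{av2}, and for $f$ supported in $Q$ in \eqref{av4},
\begin{align}
\int_0^3\|\Pi_KU^0(t)f\|_2^2\,dt&\lesssim\nu\|f\|_2^2,\label{av2}\\
\int_{[1/4,3]^d}\|U^0(\mathbf t)f\|_4^4\,d\mathbf t&\lessapprox\|f\|_4^4.\label{av4}
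\end{align}
\end{lem}

\begin{proof}
In \eqref{av2} we may assume $\nu=K^{1/2}/F$ and $K\le R/4$, since otherwise $\nu\sim1$. Only eigenvalues with $|\la-R|\le K$ occur. Theorem \ref{KT} applies to them with $\mu\sim K/R$, because $K\ge F^{2/3}$. Enlarge the interval to the period $[0,2\pi/\om]$, on which different eigenvalues are orthogonal. We obtain the bound $C\om^{-1}(K/R)^{1/2}\|f\|_2^2=C\nu\|f\|_2^2$.

For \eqref{av4}, apply the one-dimensional estimate \eqref{one4} of Lemma \ref{oned} in each variable in turn. This is possible because evolution in one variable does not enlarge the support in the others.
\end{proof}

\subsection{A short time operator}
Let $c_0>0$ be a small constant depending only on $d$, and put $\ell=c_0\nu$. For $\mathbf u\in[0,c_0]^d$ and $\zeta$ in a bounded set of smooth functions supported in $[1,2]$, define
$$\mathcal W=\int\zeta(t)e^{i\ell tR}\,U^0\big(\ell(t\one-\mathbf u)\big)\,dt .$$

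\begin{lem}\label{short}
We have $\|\chi_K\mathcal W\|_{p_0\to p_0}\lessapprox\rho^{b_ds_0}$, and $\chi_K\mathcal W\chi_{\{|R-V|>2K\}}$ is negligible on $L^{p_0}$.
\end{lem}

\begin{proof}
Put $t_j=t-u_j$. By \eqref{Mehler}, the kernel of $\mathcal W$ is an integral in $t$ with phase
$$\ell tR+\sum_j\Big(\frac{\om(x_j-y_j)^2}{2\sin\om\ell t_j}-\frac\om2(x_j^2+y_j^2)\tan\frac{\om\ell t_j}2\Big).$$
Fix $x^0\in\Sigma_K$, and substitute $x=x^0+K^{1/2}\ell X$ and $y=x^0+K^{1/2}\ell Y$. Let $\la=K\ell=c_0\rho$ and $e=(R-V(x^0))/K$. We expand the sine and the tangent, using $\om\ell\le c_0$ and $\om^2|x^0|\ell\le2F\ell\le2c_0K^{1/2}$. Up to an additive constant the phase becomes $\la\Psi$, where
$$\Psi=et+\frac{|X-Y|^2}{2t}+c_0\Psi_1 .$$
Here $\Psi_1$ is a polynomial of degree two in $(X,Y)$. Its coefficients are smooth in $t\in[\frac12,3]$, and are bounded with all their derivatives uniformly in all parameters, including $c_0$. With respect to $dY$ the kernel is $\la^{d/2}\int\tilde\zeta(t)e^{i\la\Psi}dt$, with $\tilde\zeta$ of the same type as $\zeta$.

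Let $|X|\le1$. For $|Y|\ge10$ we have $|\partial_t\Psi|\gtrsim|Y|^2$, while higher $t$-derivatives are $O(|Y|^2)$. So the kernel is $O((\la|Y|)^{-M})$ for every $M$, which is negligible since $\rho\ge R^\ve$. For $|Y|\le10$ we have $|V(y)-V(x^0)|\lesssim c_0K$, and hence $|R-V(y)|\le2K$.

Cover $\Sigma_K$ by boundedly overlapping balls of radius $K^{1/2}\ell$ with centres in $\Sigma_K$. The second assertion follows, and the first is reduced to an estimate on $|X|\le1$, $|Y|\le10$. If $K=K_0$, the trivial bound $O(\la^{d/2})$ suffices, by \eqref{nurho}.

If $K>K_0$, then $\frac12\le e\le1$. For $|X-Y|\le\frac12$ the phase is again nonstationary. For $|X-Y|\ge\frac14$ we have $\partial_t^2\Psi\sim1$. By stationary phase the kernel is, up to a negligible term,
$$\la^{(d-1)/2}e^{i\la\psi(X,Y)}a(X,Y).$$
Here $a$ is bounded in $C^\infty$ and supported where $|X-Y|\sim1$, and $\psi-\sqrt{2e}\,|X-Y|=O(c_0)$ in every $C^k$.

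Localize $X$ and $Y$ to small balls, rotate so that $X-Y$ is nearly parallel to the last axis, and freeze $Y_d$. The map $Y'\mapsto\nabla_X|X-Y|$ parametrizes a piece of the unit sphere. So for small $c_0$ the phase $\psi$ satisfies the hypotheses of Theorem \ref{GHI} uniformly. Integrating in $Y_d$, we get the bound $\la^{(d-1)/2-d/p_0+\ve}=\la^{b_ds_0+\ve}$.
\end{proof}

\subsection{Proof of Proposition \ref{Herm}}
By Lemma \ref{loc}(a) we may replace $S^0$ by $S^0\varphi_K$ in \eqref{H1} and \eqref{H3}. Then \eqref{H1} follows from \eqref{av2} and the Cauchy--Schwarz inequality in $t$. For \eqref{H2}, rotate $\ap$ to the first axis. The evolution in the other variables is unitary, so the estimate follows in the same way from \eqref{one2} of Lemma \ref{oned}.

To prove \eqref{H3}, fix $\zeta_0\in C_c^\infty(1,2)$ with integral $1$. For every $\mathbf u\in[0,c_0]^d$ we have the identity
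$$S^0=\int_{1/4}^2e^{it'R}\,\mathcal W_{t',\mathbf u}\,U^0(t'\one+\ell\mathbf u)\,dt',$$
where $\mathcal W_{t',\mathbf u}$ is the operator $\mathcal W$ with $\zeta(t)=\zeta_0(t)\eta(t'+\ell t)$.

Let $f$ be supported in $Q$. By the Hausdorff--Young and H\"older inequalities and Lemma \ref{loc}(a), $\|\varphi_KU^0(t'\one+\ell\mathbf u)f\|_{p_0}\lesssim R^C\|f\|_{p_0}$. We may therefore apply both parts of Lemma \ref{short}. Averaging in $\mathbf u$, we obtain, up to a negligible term,
$$\|\chi_KS^0\varphi_Kf\|_{p_0}\lessapprox\rho^{b_ds_0}\|\mathcal Gf\|_{L^{p_0}(dt'd\mathbf u\,dx)},\qquad\mathcal Gf=\Pi_KU^0(t'\one+\ell\mathbf u)f .$$
By \eqref{av2}, applied to $U^0(\ell\mathbf u)f$, the $L^2$ norm of $\mathcal G$ is $O(\nu^{1/2})$. The image of $dt'd\mathbf u$ under $(t',\mathbf u)\mapsto t'\one+\ell\mathbf u$ has density $O(\ell^{1-d})$. So Lemma \ref{loc}(b) and \eqref{av4} show that the $L^4$ norm of $\mathcal G$ is $\lessapprox\nu^{-(d-1)/4}$. By interpolation its $L^{p_0}$ norm is
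$$\lessapprox\nu^{\frac12(1-4s_0)-(d-1)s_0}=\nu^{\frac12-(d+1)s_0}.$$
This proves \eqref{H3}.\qed

\section{Estimates for the Dunkl--Hermite operator}\label{sec:transfer}

We state here two facts about the Dunkl kernel, whose proofs are postponed to Section \ref{sec:props}, and use them to estimate $\chi_KS'$.

\subsection{The Dunkl kernel up to the walls}
The first fact is a recent theorem of Chang, Li, Wen and Wu \cite{CLWW}. Estimates for a fixed regular $y$ are due to R\"osler and de Jeu \cite{RdJ} and to Langen \cite{La}. We shall give a short, different proof.

\begin{prop}\label{unif}
For all $x,y\in\R^d$ we have $\sqrt{w(x)w(y)}\,|E(ix,y)|\le C$.
\end{prop}

Let $\ap_1,\dots,\ap_d$ be the simple roots. Given $g\in G$ and integers $k_i$, consider the linear coordinates $u_i=2^{-k_i}\ap_i(g^{-1}x)$. We call the set $\{u\in[1,2)^d\}$ a \emph{box}, and $u$ its coordinates. The boxes partition the complement of the walls. A positive root is a nonnegative combination of simple roots. Hence each $|\ap(x)|$, and so $w(x)$, is comparable to a constant on a box.

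\begin{prop}\label{waves}
Let $u$ and $v$ be the coordinates of $x$ and $y$ with respect to any two boxes, and let $\la,M\ge1$. There are smooth functions $a_g$ on $[\frac14,8]^{2d}$ such that, on this cube,
$$\sqrt{w(x)w(y)}\,E(-ix,y)=\sum_{g\in G}e^{-i\La x,gy\Ra}a_g(u,v)+O(\la^{-M}),\qquad\|a_g\|_{C^k}\le C_{k,M}\la^k\quad(k\ge0).$$
The constants do not depend on $\la$ or on the boxes.
\end{prop}

The next lemma describes the evolution of a bump adapted to $\Sigma_K$.

\begin{lem}\label{bump}
Suppose that $V(x)\le2R$, $R-V(x)\le K$, $K\ge1$ and $K\gtrsim F^{2/3}$. Put
$$f_x=e^{(R-L)/K}(x,\cdot),\qquad W=w(B(x,K^{-1/2})).$$
Then $\|f_x\|_p\lesssim W^{1/p-1}$ for $1\le p\le\infty$, and for $0<|t|\le2$
\begin{align}
\sqrt{w(y)}\,|U(t)f_x(y)|&\lesssim|t|^{-d/2}K^{-d/4}W^{-1/2},\label{disp}\\
|\La U(t)f_x,f_x\Ra|&\lesssim W^{-1}\min\{1,(K|t|)^{-d/2}\}.\label{corr}
\end{align}
\end{lem}

\begin{proof}
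Apply Lemma \ref{complex} with $z=1/K$. Since $|x-\theta x|\lesssim FK^{-2}\lesssim K^{-1/2}$, we get from \eqref{heat} that $0\le f_x(y)\lesssim W^{-1}e^{-cKd_G(x,y)^2}$. This gives the $L^p$ bounds. It also gives $\int f_x\sqrt w\,dy\lesssim K^{-d/4}W^{-1/2}$, by the Cauchy--Schwarz inequality on dyadic annuli. By \eqref{Mehler}, Proposition \ref{unif} and homogeneity, $\sqrt{w(y)w(y')}\,|U(t)(y,y')|\lesssim|t|^{-d/2}$. Both estimates follow.
\end{proof}

\subsection{The estimate on a shell}
Put $D_K=D$ if $K=R$, and $D_K=D_1$ if $K<R$.

\begin{prop}\label{shell}
For $2\le p\le\infty$,
$$\|\chi_KS'\|_{p\to p}\lessapprox\nu^{\frac12-(D_K+1)s}\,\rho^{\max\{b_ds,\ D_Ks-\frac12\}} .$$
\end{prop}

\begin{proof}
The two terms of the maximum agree at $s_*=1/(2(D_K-b_d))\le s_0$. By interpolation it is enough to treat $s\le s_*$ and $p=\infty$. The right side is at least $R^{-1/6}$, so errors of size $O(R^{-1})$ are harmless.

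\emph{Step 1: reduction to boxes.} Let $s\le s_*$, and divide $\R^d$ into cubes of side $R$. By Lemma \ref{loc}(c)--(e) we may restrict both variables to $\Sigma\setminus Z$, and keep only the pairs of cubes $Q,Q'$ with $d_G(Q,Q')\le R$. Each cube belongs to $O(1)$ such pairs. On $Q\setminus Z$ each $|\ap(x)|$ takes $O(\log R)$ dyadic values, so this set meets $O((\log R)^d)$ boxes. By Lemma \ref{loc}(a), it is thus enough to estimate $\chi_{\mathcal A}S\chi_{\mathcal B}$, where
$$\mathcal A\subset(\Sigma_K\cap Q)\setminus Z,\qquad\mathcal B\subset(\Sigma\cap Q')\setminus Z,$$
and each of these sets lies in one box. Let $w_{\mathcal A}$ and $w_{\mathcal B}$ be values of $w$ on them. Then $w_{\mathcal B}/w_{\mathcal A}\lesssim R^C$, and
$$\|\chi_{\mathcal A}S\chi_{\mathcal B}\|_{L^p_\K\to L^p_\K}\sim\Big(\frac{w_{\mathcal B}}{w_{\mathcal A}}\Big)^s\|\chi_{\mathcal A}\widetilde S\chi_{\mathcal B}\|_{L^p(dx)\to L^p(dx)},$$
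where $\widetilde S$ has kernel $\sqrt{w(x)w(y)}\,S(x,y)$ with respect to $dy$.

\emph{Step 2: passage to $\K\equiv0$.} For $t\in[\frac12,2]$ the function $\beta(t)=\om/\sin\om t$ takes values in $[\frac12,3]$ and has bounded derivatives. By \eqref{Mehler} and Proposition \ref{waves}, on $\mathcal A\times\mathcal B$,
$$\sqrt{w(x)w(y)}\,U(t)(x,y)=c\sum_{g\in G}U^0(t)(x,gy)\,a_g(\beta(t)u,v)+O(\la^{-M}).$$
After a smooth cutoff, expand $a_g(\beta(t)u,v)$ in a Fourier series in $(u,v)$. The coefficients are functions of $t$, and the sum of their $C^k$ norms is $O(\la^{k+2d+1})$. We absorb them into $\eta$. The exponentials act as unimodular multipliers in $x$ and in $y$.

Let $k$ be the number of derivatives of $\eta$ used in Proposition \ref{Herm}. Take $\la=R^{\ve/(k+2d+1)}$, and then $M$ so large that the remainder contributes $O(R^{-1})$. It remains to estimate
\begin{equation}\label{remains}
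(w_{\mathcal B}/w_{\mathcal A})^s\,\|\chi_{\mathcal A}S^0\chi_{g\mathcal B}\|_{L^p(dx)\to L^p(dx)},\qquad g\in G.
\end{equation}

\emph{Step 3: the weight.} Let $q$ be the larger of $1$ and the supremum of $|\ap(y)|/|\ap(x)|$ over $\ap\in\Rc$, $x\in\mathcal A$ and $y\in g\mathcal B$. We claim that
\begin{equation}\label{quot}
w_{\mathcal B}/w_{\mathcal A}\lesssim q^{D_K-d}.
\end{equation}
For $K=R$ this is clear, as $w$ is $G$-invariant. For $K<R$ we have $V(x)\ge R/2$ and $V(y)\le2R$, so $|y|\le2|x|$. The roots with $|\ap(x)|\ge c|x|$ then contribute a bounded factor, and \eqref{quot} follows from \eqref{parab}.

By \eqref{H1} and \eqref{H2}, the $L^2$ norm of $\chi_{\mathcal A}S^0\chi_{g\mathcal B}$ is $O((\nu\mu)^{1/2})$, where $\mu=\min\{1,(q\nu)^{-1}\}$. Interpolate with \eqref{H3}, with parameter $s/s_0=2(d-b_d)s$. This bounds \eqref{remains}, up to a factor $\lessapprox1$, by
$$q^{(D_K-d)s}\,\mu^{\frac12-(d-b_d)s}\,\nu^{\frac12-(d+1)s}\rho^{b_ds}.$$
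The condition $s\le s_*$ says exactly that $\frac12-(d-b_d)s\ge(D_K-d)s$. Since $\mu\le1$ and $q\mu\le1/\nu$, the product of the first two factors is at most $\nu^{-(D_K-d)s}$. This is the required estimate.

\emph{Step 4: $p=\infty$.} Fix $x\in\Sigma_K$, and let $f_x$ and $W$ be as in Lemma \ref{bump}. We have $e^{-u/K}\gtrsim1$ for $|u|\le R^{\ve/2}$. So the eigenfunction expansion and \eqref{corr} give
$$\|S'(x,\cdot)\|_2^2\lesssim\|Sf_x\|_2^2\lesssim\int_{-2}^2|\La U(t)f_x,f_x\Ra|\,dt\lessapprox K^{-1}W^{-1},$$
where we used $d\ge2$.

Next use \eqref{kernel} with $\tau=1/K$. Only $|t|\le R^\ve$ matters, and then $r\lesssim R^{2\ve}K$ and $|x-\theta x|\lesssim R^{2\ve}F$. Hence the $L^1_\K$ norm of $S'(x,\cdot)$ is negligible outside the $G$-orbits of $O(1+F/K^{1/2})=O(1/\nu)$ balls of radius $CR^{2\ve}K^{1/2}$. These balls are centred at points $\theta x$ with $|\theta|\le1$. By \eqref{vol}, each has measure $\lessapprox w(B(x,K^{1/2}))$.

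Moreover $w(B(x,K^{1/2}))\lesssim K^{D_K}W$. For $K=R$ this is immediate from \eqref{vol}. For $K<R$ we have $|x|\ge K^{1/2}$ and use \eqref{parab} as well. The Cauchy--Schwarz inequality now gives
$$\|S'(x,\cdot)\|_1\lessapprox(\nu^{-1}K^{D_K-1})^{1/2}=\nu^{-D_K/2}\rho^{(D_K-1)/2},$$
which is the assertion for $s=\frac12$.
\end{proof}

\section{$L^p$ estimates for the Ces\`aro means: proofs of Theorems \ref{main} and \ref{thmS}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmS}]
By duality we may assume $p\ge2$. For bounded $R$ use Lemma \ref{loc}(a). For large $R$, Lemma \ref{loc}(a),(c) reduces the matter to summing Proposition \ref{shell} over $O(\log R)$ values of $K$.

For $K=R$ we have $\nu=1$ and $\rho=R$, so the bound is $R^{\max\{b_ds,Ds-1/2\}}$. For $K<R$ put $e=\max\{b_ds,D_1s-\frac12\}\ge0$. By \eqref{nurho} the bound is at most
$$\nu^{\frac12-(D_1+1)s}(R\nu^3)^e,\qquad R^{-1/3}\le\nu\le1 .$$
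This is a monotone function of $\nu$. Its values at the endpoints are $R^e$ and $R^{(D_1+1)s/3-1/6}$. Since $D_1\le D$ and $\ve$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(i)]
Let $L_1=H_\K/2$ and $\Lambda=N+D/2$. The generating function
\begin{equation}\label{gen}
\sum_NA_N^\dl\si_{N,\K}^\dl\,\zeta^N=(1-\zeta)^{-\dl-1}\sum_jP_{j,\K}\,\zeta^j
\end{equation}
and Cauchy's formula give
$$\si_{N,\K}^\dl=\frac1{2\pi A_N^\dl}\int_{\R/2\pi\Z}(1-e^{-z})^{-\dl-1}e^{z(\Lambda-L_1)}\,dt,\qquad z=\frac1\Lambda+it .$$
The operator $e^{i\pi(\Lambda-L_1)}$ sends $f(x)$ to $(-1)^Nf(-x)$, so it is an isometry of $L^p_\K$.

Take a smooth dyadic partition of unity on the circle. Two of its members live within $O(1/\Lambda)$ of $0$ and $\pi$. The others live on the intervals $\pi j\pm[\om/2,2\om]$, where $j=0,1$ and $\om=2^{-l}\in[1/\Lambda,1]$.

By Lemma \ref{complex} and Schur's test, $e^{-zL_1}$ is uniformly bounded on $L^p_\K$ for $|t|\lesssim1/\Lambda$. As $A_N^\dl\sim\Lambda^\dl$, the first two pieces contribute $O(1)$. Up to an isometry and complex conjugation, each other piece has the form
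$$(\om\Lambda)^{-\dl}\,e^{-L_1/\Lambda}\int\eta(t)e^{i\om t(\Lambda-L_1)}\,dt,$$
with $\eta$ supported in $[\frac12,2]$ and bounded in $C^\infty$. A dilation by $\om^{1/2}$ conjugates $\om L_1$ to $L_\om$, and turns the integral into $S$ with $R=\om\Lambda$. By Theorem \ref{thmS},
$$\|\si_{N,\K}^\dl\|_{p\to p}\lesssim1+\sum_{\om}(\om\Lambda)^{\max\{\dl_\K(p),b_ds\}+\ve-\dl}\lesssim1$$
for small $\ve$. Convergence follows because the Dunkl--Hermite functions span a dense subspace of $L^p_\K$ when $p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(ii)]
Suppose that the means of order $\dl\ge0$ are uniformly bounded on $L^p_\K$. By duality we may take $p\le2$. Multiply \eqref{gen} by $(1-\zeta)^{\dl+1}$, whose Taylor coefficients are absolutely summable. This gives
\begin{equation}\label{proj}
\|P_{j,\K}\|_{p\to p}\lesssim(1+j)^\dl .
\end{equation}

\emph{The origin.} On radial functions, $P_{2j,\K}$ is the rank one projection onto the normalized Laguerre function $\psi_j(x)=c_jL_j^{D/2-1}(|x|^2)e^{-|x|^2/2}$; see \cite{BRT}. If $Ds>\frac12$, then $\|\psi_j\|_p\sim j^{Ds/2}$ and $\|\psi_j\|_{p'}\sim j^{(Ds-1)/2}$, by \cite[Lemma 1.5.4]{Th}. Hence \eqref{proj} forces $\dl\ge Ds-\frac12$.

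\emph{The turning points.} We adapt the idea of \cite{LR} of testing at a turning point. Take $\om=1$, $R$ large and $K=R^{1/3}=F^{2/3}$. Choose $x$ with $V(x)=R$ on a ray where the maximum defining $\gm_1$ is attained. Let $f_x$ and $W$ be as in Lemma \ref{bump}, so that
$$W\sim R^{(D-D_1)/2}K^{-D_1/2}.$$
By Lemma \ref{complex}, $f_x$ is comparable to a heat kernel $p_r(\theta x,\cdot)$ with $r\sim1/K$. Half of the mass of this kernel lies in $d_G(x,\cdot)\le CK^{-1/2}$. Hence $\|f_x\|_2^2\sim1/W$.

Fix a nonzero $\eta\in C_c^\infty(\frac12,1)$, and put $S_\mu=\int\eta(t)e^{it(\mu-L)}dt$. By \eqref{proj}, $\|S_\mu\|_{p\to p}\lesssim R^\dl$ for $\mu\sim R$.

Let $t\in[\frac12,1]$. Lemma \ref{complex} with $z=1/K+it$ shows that $U(t)f_x$ is negligible, uniformly and in $L^2_\K$, outside
$$B_t=\{y:d_G(y,x\cos t)\le R^\ve K^{1/2}\}.$$
Let $Y$ be the set of $y\in\bigcup_tB_t$ such that $|\ap(y)|\ge R^{-d\ve}K^{1/2}$ for all roots $\ap$. The set $B_t\setminus Y$ has Lebesgue measure $O(R^{-\ve}K^{d/2})$. By \eqref{disp}, the integral of $|U(t)f_x|^2dw$ over it is $O(R^{-\ve}/W)$. Therefore $\int_Y|U(t)f_x|^2dw\gtrsim1/W$. Plancherel's theorem in $t$ then gives
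\begin{equation}\label{mass}
\int_{|\mu-R|\le R^\ve K}\int_Y|S_\mu f_x|^2\,dw\,d\mu\gtrsim\frac1W .
\end{equation}
Here we discarded the range $|\mu-R|>R^\ve K$. It is negligible because $\widehat\eta$ decays rapidly and $\|e^{|L-R|/2K}f_x\|_2^2\lesssim1/W$. The last bound is Lemma \ref{bump} with $2K$ and $2K/3$ in place of $K$.

On $Y$ we have $w(y)\gtrapprox R^{(D-D_1)/2}K^{(D_1-d)/2}\sim WK^{D_1-d/2}$. A given $y$ belongs to $B_t$ only for $t$ in a set of measure $\lessapprox K^{1/2}/|x|\sim1/K$. So \eqref{disp} yields
$$|S_\mu f_x(y)|\lessapprox K^{-1-D_1/2}W^{-1},\qquad y\in Y.$$
We insert this in \eqref{mass} and use $\|f_x\|_p^p\lesssim W^{1-p}$:
$$\frac1W\lessapprox\big(K^{-1-D_1/2}W^{-1}\big)^{2-p}\cdot K\cdot R^{\dl p}\,W^{1-p}.$$
The powers of $W$ cancel. Since $(2-p)/p=2s$ and $1/p=\frac12+s$, we obtain $R^\dl\gtrapprox K^{(D_1+1)s-1/2}$. Letting $R\to\infty$ and then $\ve\to0$ gives $\dl\ge\frac{D_1+1}3s-\frac16$.
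\end{proof}

\section{Proofs of Propositions \ref{unif} and \ref{waves}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{unif}]
We argue by induction on $d\ge0$, for all root systems. If the roots do not span $\R^d$, then $E(ix,y)$ is a character times a Dunkl kernel in lower dimension, and we are done. Assume that they span.

By homogeneity and invariance we may take $|x|=1$, with $x$ in the closed positive chamber. Then $\ap_i(x)\ge c$ for some $i$. Let $\Rc'$ be the set of roots in the span of the other simple roots. Let $G'$, $w'$, $T'$ and $\mathcal F'$ be its group, weight, Dunkl operators and Dunkl transform on $\R^d$. The proposition holds for $\Rc'$. The set
$$O=\{\ap>0\text{ for all }\ap\in\Rc_+\setminus\Rc'\}$$
is open and $G'$-invariant, and $x$ lies in a fixed compact subset of it.

Fix $y$, and define
$$\varpi(\zeta)=\Big(\sum_{g\in G}(1+|\zeta-gy|^2)^{-1}\Big)^{-1/2},\qquad\|f\|_{(k)}=\|\varpi^k\mathcal F'f\|_{L^2(w')}.$$
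The function $\varpi$ is smooth and $G$-invariant. Also $\varpi\sim1+d_G(\zeta,y)$ and $|\nabla\varpi|\lesssim1$. All constants below are independent of $y$.

We first show that multiplication by $b\in C_c^\infty$ is bounded for $\|\cdot\|_{(k)}$. For a Schwartz function $f$, the function $f_t=\mathcal F'(e^{it\La\xi,\cdot\Ra}f)$ solves $\partial_tf_t=-T'_\xi f_t$. The operator $T'_\xi$ is skew-symmetric, and $[T'_\xi,\varpi^k]=\partial_\xi\varpi^k$ by invariance. Hence, in $L^2(w')$,
$$\frac d{dt}\|\varpi^kf_t\|\lesssim|\xi|\,\|\varpi^{k-1}f_t\|.$$
By induction on $k$ we get $\|e^{i\La\xi,\cdot\Ra}f\|_{(k)}\lesssim(1+|\xi|)^k\|f\|_{(k)}$. The claim follows by ordinary Fourier inversion for $b$.

Put $E_g=E(i\,\cdot,gy)$. Let $\chi,\tilde\chi\in C_c^\infty(O)$ be $G'$-invariant, with $\tilde\chi=1$ on the support of $\chi$. The equation for $E_g$ gives
$$\big(T'_\xi-i\La\xi,gy\Ra\big)(\chi E_g)=(\partial_\xi\chi)E_g-\chi\sum_{\ap\in\Rc_+\setminus\Rc'}\K(\ap)\frac{\ap(\xi)}{\ap(\cdot)}\big(E_g-E_{\si_\ap g}\big).$$
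The coefficients on the right belong to $C_c^\infty(O)$ and do not depend on $y$. Since $\varpi(\zeta)\lesssim1+|\zeta-gy|$, it follows that $\|\chi E_g\|_{(k+1)}\lesssim\sum_h\|\tilde\chi E_h\|_{(k)}$. We iterate $d$ times, and use that $w'\sim w$ on compact subsets of $O$:
$$\|\chi E_g\|_{(d)}^2\lesssim\int|E(ix',y)|^2e^{-|x'|^2/2}\,dw(x')=c_\K^2\,p_1(y,y)\lesssim\frac1{w(y)} .$$
The last step uses \eqref{heat} and \eqref{vol}.

Finally take $\chi=1$ on the compact set containing $x$. The inversion formula for $\mathcal F'$ and the proposition for $\Rc'$ give
$$\sqrt{w'(x)}\,|E_g(x)|\lesssim\int|\mathcal F'(\chi E_g)|\sqrt{w'}\,d\zeta\le\|\chi E_g\|_{(d)}\,\|\varpi^{-d}\|_{L^2(d\zeta)}\lesssim w(y)^{-1/2}.$$
Since $w(x)\lesssim w'(x)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{waves}]
We use the Knizhnik--Zamolodchikov form of the eigenvalue equations, as in \cite{Op,RdJ}, but in both variables at once. We then block-diagonalize it by the classical method for systems with a large parameter \cite{Wa}. The differences of the phases may have critical points, so the usual division step is replaced by Lemma \ref{div}.

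\emph{Step 1: a flat system.} By invariance and complex conjugation it suffices to expand the components of the vector
$$\Phi=\big(\sqrt{w(x)w(y)}\,E(ix,gy)\big)_{g\in G},$$
for $x,y$ in the positive chamber. It is bounded, by Proposition \ref{unif}. Let $\phi_g=\La x,gy\Ra$. The eigenvalue equations in $x$ and in $y$ say that
$$d\Phi_g=i\Phi_g\,d\phi_g+\sum_{\ap\in\Rc_+}\K(\ap)\big(\Phi_{\si_\ap g}\,d\log\ap(x)+\Phi_{g\si_\ap}\,d\log\ap(y)\big).$$
We write this as $d\Phi=(i\,d\Theta+\Omega)\Phi$, with $\Theta=\operatorname{diag}(\phi_g)$. In the coordinates $(u,v)$ the $\phi_g$ are bilinear forms. The form $\Omega$ is bounded with all its derivatives on $[\frac18,9]^{2d}$, uniformly in the boxes, because each $\ap(x)$ is a nonnegative combination of the $u_i$, and similarly for $y$.

This system is flat, which means that
\begin{equation}\label{flat}
i\,d(\phi_g-\phi_h)\wedge\Omega_{gh}=(d\Omega-\Omega\wedge\Omega)_{gh}\qquad\text{for all }g,h.
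\end{equation}
In fact both sides vanish. Clearly $d\Omega=0$. The $dx$ part and the $dy$ part of $\Omega$ each have square zero, by the flatness of the Knizhnik--Zamolodchikov connection \cite{Op}. They anticommute, since left and right translations on $G$ commute. On the left side, $\Omega_{gh}=0$ unless $h=\si_\ap g$. In that case $\phi_g-\phi_h=\ap(x)\ap(gy)$ and $\Omega_{gh}=\K(\ap)\,d\log|\ap(x)\ap(gy)|$, so the wedge product is zero.

\emph{Step 2: clusters.} Put $\la_1=\la^{1/(|G|^2+1)}$. We may assume that $\la_1$ is large in terms of $M$, since otherwise $a_g=0$ will do. Let $\|\phi\|$ denote the largest modulus of a coefficient of a bilinear form in $(u,v)$. By the pigeonhole principle there is $H=\la_1^j$, with $0\le j\le|G|^2$, such that no $\|\phi_g-\phi_h\|$ lies in $(H,H\la_1]$. Then $\|\phi_g-\phi_h\|\le H$ is an equivalence relation on $G$.

For each class $I$ choose one of its phases and call it $\phi_I$. Replace each $\phi_g$ in $\Theta$ by the phase of its class, and move the difference into $\Omega$. The system is unchanged. Now $\Theta$ is scalar on each block, $\|\phi_I-\phi_J\|>H\la_1$ for $I\ne J$, and $\Omega=O(H)$. In this step and the next, $O(\cdot)$ refers to every $C^k$ norm.

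\emph{Step 3: block diagonalization.} We claim that for each $n$, on a slightly smaller cube, we can write $\Phi=\Gamma\Psi$ with $\Gamma^{\pm1}=O(1)$ and
$$d\Psi=(i\,d\Theta+\Omega)\Psi,\qquad\Omega=O(H),\qquad\Omega_{IJ}=O(H\la_1^{-n})\quad(I\ne J),$$
for a new $\Omega$ for which the system is still flat. This holds for $n=0$. Assume it for $n$.

Each term of an off-diagonal block of $\Omega\wedge\Omega$ contains an off-diagonal factor. So \eqref{flat} gives $d(\phi_I-\phi_J)\wedge\Omega_{IJ}=O(H^2\la_1^{-n})$. Apply Lemma \ref{div} to each entry, with $\phi=(\phi_I-\phi_J)/\|\phi_I-\phi_J\|$. We obtain a matrix function $X$ with zero diagonal blocks such that
$$X=O(\la_1^{-n-1}),\qquad\Omega_{IJ}+iX_{IJ}\,d(\phi_I-\phi_J)=O(H\la_1^{-n-1}).$$
The substitution $\Psi=(1+X)\Psi'$ preserves flatness, and replaces $\Omega$ by
$$(1+X)^{-1}\big(\Omega+i[d\Theta,X]+\Omega X-dX\big).$$
This differs from the block diagonal part of $\Omega$ by $O(H\la_1^{-n-1})$. The claim follows.

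\emph{Step 4: the amplitudes.} Choose $n$ with $\la_1^{-n}\le\la^{-M}$, and arrange that the final cube still contains a fixed neighbourhood of $[\frac14,8]^{2d}$. The bounded functions $y_I=e^{-i\phi_I}\Psi_I$ satisfy $dy_I=\Omega_{II}y_I+O(H\la^{-M})$ in the supremum norm.

On a cube of side $c/H$, solve the equation $d\tilde y_I=\Omega_{II}\tilde y_I$ along the rays from the centre, with $\tilde y_I=y_I$ at the centre. Rescaling the cube to unit size shows that $\|\tilde y_I\|_{C^k}\lesssim H^k$. Gronwall's inequality gives $|y_I-\tilde y_I|\lesssim\la^{-M}$. Glue these functions with a partition of unity at scale $1/H$. Then
$$\Phi_g=\sum_Ie^{i\phi_I}\,\Gamma_{gI}\tilde y_I+O(\la^{-M}).$$
Since $H\le\la$, this is the required expansion.
\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Division by the differential of a bilinear form}
The following is a quantitative form of a special case of the de Rham--Saito lemma \cite{Sa}.

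\begin{lem}\label{div}
Let $Q\Subset Q'$ be cubes in $\R^d\times\R^d$, and let $\phi(u,v)$ be a real bilinear form with $\|\phi\|=1$. For every smooth $1$-form $\vartheta$ on $Q'$ there is a smooth function $f$ such that, for all $k$,
$$\|f\|_{C^k(Q)}\lesssim\|\vartheta\|_{C^{k+1}(Q')},\qquad\|\vartheta-f\,d\phi\|_{C^k(Q)}\lesssim\|d\phi\wedge\vartheta\|_{C^{k+2}(Q')}.$$
The constants depend only on $k$, $Q$ and $Q'$.
\end{lem}

\begin{proof}
Multiplying $\vartheta$ by a cutoff, we may assume that it is defined everywhere. Some coefficient of $\phi$ equals $\pm1$. Completing the product gives a linear change of variables, bounded together with its inverse, after which $\phi=z_1z_2+\phi'(z_3,\dots,z_{2d})$. We work on a large cube centred at $z=0$. There $\|F\|_{C^k}\lesssim\|z_jF\|_{C^{k+1}}$ for every smooth $F$, by Taylor's formula.

Put
$$f=\frac{\vartheta_1-\vartheta_1|_{z_2=0}}{z_2},\qquad r=\vartheta-f\,d\phi,\qquad e=d\phi\wedge\vartheta=d\phi\wedge r.$$
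The bound for $f$ is clear. We have $r_1=\vartheta_1|_{z_2=0}$, and
$$e_{1j}=z_2r_j-(\partial_j\phi)\,r_1\qquad(j\ge2).$$
Taking $j=2$ and $z_2=0$ gives $z_1r_1=-e_{12}|_{z_2=0}$, so $\|r_1\|_{C^{k+1}}\lesssim\|e\|_{C^{k+2}}$. The same identity then bounds $z_2r_j$ in $C^{k+1}$, and hence $r_j$ in $C^k$.
\end{proof}

\subsection{The one-dimensional oscillator}
The passage from restriction estimates to space-time estimates for the Schr\"odinger equation is well known; see \cite{Rog}. We need the following version.

\begin{lem}\label{oned}
Let $d=1$ and $\K\equiv0$. If $f$ is supported in $|y|\ge b$, then
\begin{equation}\label{one2}
\int_{1/4}^3\int_{|x|\le a}|U^0(t)f|^2\,dx\,dt\lesssim\frac ab\,\|f\|_2^2 .
\end{equation}
If $f$ is supported in an interval of length $O(R)$, then
\begin{equation}\label{one4}
\int_{1/4}^3\|U^0(t)f\|_4^4\,dt\lessapprox\|f\|_4^4 .
\end{equation}
\end{lem}

\begin{proof}
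Let $\mathcal Ef(X_1,X_2)=\int e^{i(X_2y^2-X_1y)}f(y)\,dy$ and $\beta=\om/\sin\om t\sim1$. By \eqref{Mehler},
$$|U^0(t)f(x)|\sim|\mathcal Ef(\beta x,\tfrac\om2\cot\om t)|.$$
The change of variables $(x,t)\mapsto(X_1,X_2)$ has Jacobian of modulus $\beta^3/2\sim1$, and $X_2$ stays in a fixed bounded interval $J$.

For fixed $X_1$, Plancherel's theorem in the variable $y^2$, on each half-line, gives $\int|\mathcal Ef|^2dX_2\lesssim\int|f|^2|y|^{-1}dy$. Integrating over $|X_1|\lesssim a$ proves \eqref{one2}.

For $q>4$ and $f$ supported in $[-1,1]$, the restriction theorem for the parabola \cite{Ho,Zy} gives $\|\mathcal Ef\|_{L^q(\R^2)}\lesssim\|f\|_q$. By translation and scaling, the norm is $O(R^{1-4/q})$ for an interval of length $O(R)$. Also $\|\mathcal Ef\|_{L^2(\R\times J)}\lesssim\|f\|_2$. Interpolating, with $q$ close to $4$, proves \eqref{one4}.
\end{proof}

\end{document}
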